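\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\def\P{\mathbf P}
\def\Q{\mathbf Q}
\def\B{\mathbf B}
\def\T{\mathbf T}
\def\R{\mathbf R}
\def\bS{\mathbf S}
\def\bL{\mathbf L}
\def\D{\mathbf D}
\def\J{\mathcal J}
\def\M{\mathcal M}
\def\E{\mathbb E}
\def\ind{\mathbf 1}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\density}{density}

\begin{document}
\title[The critical variation exponent]{The critical variation exponent for vector-valued Walsh--Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen, Lacey and Parissis bounded the $r$-variation of the Walsh--Fourier sums of $X$-valued functions when $r$ is strictly larger than the tile-type of $X$. We prove strong variational bounds at the critical exponent, in the optimal range $p>r'$, for UMD spaces obeying a Clarkson-type inequality. We then find all pairs $(p,r)$, endpoints included, for which the theorem holds in a noncommutative $L^s$ space or in $\ell^s(\ell^u)$. For $q>2$ the exponent $r=q$ is admissible in the Schatten classes $C_q$ and $C_{q'}$ and in $\ell^q(\ell^{q'})$, but not in $\ell^{q'}(\ell^q)$. Under the tile-type hypothesis alone we obtain the critical jump inequality.
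\end{abstract}

\maketitle

\section{Introduction}
Carleson's theorem \cite{Car} and its Walsh analogue, due to Billard \cite{Bil}, give the almost everywhere convergence of partial Fourier sums. This convergence can be quantified. The $r$-variation of the partial sums of a scalar function is bounded on $L^p$ when $r>\max(2,p')$, as was shown in \cite{OSTTW} for the trigonometric system and in \cite{DL} for the Walsh system.

For functions with values in a Banach space $X$, the admissible exponents depend on the geometry of $X$. Building on \cite{HL}, Hyt\"onen, Lacey and Parissis \cite{HLP} proved the Walsh estimate for $r>\max(q,p'(q-1))$ if $X$ has tile-type $q$. They obtained the range $r>\max(q,p'q/2)$ if $X=[Y,H]_{2/q}$ with $Y$ a UMD space and $H$ a Hilbert space. Fourier integrals in these intermediate spaces were treated in \cite{AU}, and the range $r>\max(q,p')$ was reached in \cite{DLV}. Recently Chang, Jiao, Os\c{e}kowski and Wu \cite{CJOW} showed that every UMD space has finite tile-type, so that the first of these ranges is always available for some $q$. Di Plinio \cite{DP} proved the trigonometric Carleson theorem in every UMD space.

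These variational theorems all need $r>q$. For $q=2$ this is necessary. For $q>2$ it need not be: Fubini's theorem gives the case $p=r=q$ for $X=\ell^q$, and \cite{ALV} contains more general estimates of this kind for lattices. That argument says nothing about $\ell^{q'}$ or about the Schatten classes. The subject of this paper is the critical exponent $r=q$ in spaces such as these.

Let $w_0,w_1,\dots$ be the Walsh--Paley functions on $[0,1)$ and let $f$ be $X$-valued. We write $\hat f(\xi)=\int_0^1fw_\xi$, $S_Nf=\sum_{\xi<N}\hat f(\xi)w_\xi$ and
\[
V_rf(x)=\|S_Nf(x)\|_{\mathcal V^r}=\sup_K\sup_{N_0<\dots<N_K}\Big(\sum_{j=1}^K|S_{N_j}f(x)-S_{N_{j-1}}f(x)|^r\Big)^{1/r}.
\]
Our main result is the following.

\begin{theorem}\label{t.main}
Let $2\le t<q<\infty$ and $0<\kappa\le1$. Let $X\ne\{0\}$ be a UMD space with an equivalent norm such that
\begin{equation}\label{e.two}
\max\big\{(|x|^q+|y|^q)^{t/q},\ |x|^t+\kappa|y|^t\big\}\le\frac{|x+y|^t+|x-y|^t}2,\qquad x,y\in X.
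\end{equation}
For $1<p<\infty$, the estimate
\[
\|V_qf\|_{L^p(0,1)}\lesssim\|f\|_{L^p([0,1);X)}
\]
holds if and only if $p>q'$. Moreover, $V_q$ is of weak type $(q',q')$ if and only if $X$ satisfies the Hausdorff--Young inequality $\|\hat f\|_{\ell^q(X)}\lesssim\|f\|_{L^{q'}([0,1);X)}$.
\end{theorem}

The bound for the second entry of the maximum in \eqref{e.two} is uniform convexity of power type $t$; see \cite{BCL}. The bound for the first entry and the Hausdorff--Young inequality both follow from Clarkson's inequality
\begin{equation}\label{e.clarkson}
(|x|^q+|y|^q)^{1/q}\le\Big(\frac{|x+y|^{q'}+|x-y|^{q'}}2\Big)^{1/q'}.
\end{equation}
By interpolation, \eqref{e.clarkson} holds in $[Y,H]_{2/q}$ for an arbitrary Banach space $Y$.

Every UMD space satisfies the hypotheses of Theorem \ref{t.main}, and the Hausdorff--Young inequality, for all large $q$; see Section \ref{s.cotype}. For a UMD space of the form $[Y,H]_\theta$, every $q>2/\theta$ is allowed. The point of the theorem, however, is that no exponent is lost. Together with a separate argument for noncommutative $L^q$ spaces, where $t<q$ is impossible, it leads to exact ranges.

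\begin{theorem}\label{t.exact}
Let $1<p,r,s,u<\infty$.

\noindent(i) Let $X=L^s(\M)$, where $\M$ is an infinite-dimensional semifinite von Neumann algebra. Then $V_r$ is bounded on $L^p([0,1);X)$ if and only if
\[
r>\max(2,p')\quad\text{and}\quad r\ge\max(s,s').
\]
If $r>2$ and $r\ge\max(s,s')$, then $V_r$ is also of weak type $(r',r')$.

\noindent(ii) Let $X=\ell^s(\ell^u)$. Then $V_r$ is bounded on $L^p([0,1);X)$ if and only if
\[
r>\max(2,p'),\quad r\ge\max(s,s',u,u')\quad\text{and}\quad(s,u)\ne(r',r).
\]
\end{theorem}

One might expect that, for $q>2$, the UMD property and the Hausdorff--Young inequality suffice for the critical estimate. Part (ii) disproves this. The lattice $\ell^{q'}(\ell^q)$ is UMD and satisfies \eqref{e.clarkson}, yet $V_q$ is unbounded for every $p$. Thus the convexity of power type $t<q$ cannot be deleted from Theorem \ref{t.main}. The example also shows that the critical estimate does not pass to dual spaces.

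For an arbitrary space of tile-type $q$ we prove the critical estimate in the form of a jump inequality. Let $\mathcal N_\lambda(x_N)$ be the supremum of all $K$ for which there are indices $N_1<N_1'\le N_2<N_2'\le\dots<N_K'$ with $|x_{N_j'}-x_{N_j}|>\lambda$ for every $j$.

\begin{theorem}\label{t.jump}
If $X$ has tile-type $q\in[2,\infty)$ in the sense of \cite{HLP}, then
\[
\sup_{\lambda>0}\lambda^q\int_0^1\mathcal N_\lambda(S_Nf(x))\,dx\lesssim\|f\|_{L^q([0,1);X)}^q.
\]
\end{theorem}

We do not know whether tile-type $q>2$ alone implies the strong bound for $V_q$.

We use the tree, size and density arguments of \cite{Fef,LT,OSTTW,HLP}. Clarkson's inequality is used in \cite{CJOW,DP} to control disjoint tiles, and the summation of two-point inequalities over the phase plane appears earlier in \cite{MTT,Kov}. At the critical exponent, counting trees separately for each size leads to a divergent sum. To avoid it, we split each wave packet coefficient in two. One part is paid for by the defects in a two-point inequality, which are summable over \emph{all} bitiles. The other part is estimated without using its signs.

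Sections \ref{s.notation} and \ref{s.tiles} fix the notation and describe the phase plane, and Section \ref{s.cotype} collects the facts we need about $X$. In Section \ref{s.lin} we reduce the variational estimates to Proposition \ref{p.main} and introduce the model operators. Sections \ref{s.tree} and \ref{s.size} contain the time-frequency analysis. The splittings are constructed in Section \ref{s.proof}. Section \ref{s.sharp} contains the counterexamples and the proof of Theorem \ref{t.exact}, and Section \ref{s.jump} proves Theorem \ref{t.jump}.

\section{Notation}\label{s.notation}
Implicit constants may depend on $X$ and on the exponents. The norm of $L^p([0,1);X)$ is $\|\cdot\|_p$. The operator $\E_k$ averages over the dyadic intervals of length $2^{-k}$, and $\mathsf M$ is the dyadic maximal operator. The Haar function $h_I$ equals $1$ on the left half of $I$ and $-1$ on the right half. For a set $\Lambda$ of integers, $S_\Lambda f=\sum_{\xi\in\Lambda}\hat f(\xi)w_\xi$.

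Since $S_Nf=S_N\E_nf$ for $N\le2^n$, monotone convergence allows us to assume throughout that $f=\E_nf$. No constant will depend on $n$.

The trace of $\M$ is $\tau$, and $|v|_s$ is the norm of $L^s(\M)$. We use the following standard facts \cite{FK,PX2}. For $1<s<\infty$ the space $L^s(\M)$ is UMD and uniformly convex of power type $\max(2,s)$. These spaces interpolate as the commutative ones do, so they satisfy \eqref{e.clarkson} for $q\ge\max(s,s')$. If $\tau$ is finite, $v\le v'$, and $\varphi$ is continuous and nondecreasing, then $\tau\varphi(v)\le\tau\varphi(v')$.

\section{Walsh wave packets, tiles and trees}\label{s.tiles}
\emph{Tiles} and \emph{bitiles} are the dyadic rectangles $P=I_P\times\omega_P\subset[0,1)\times[0,2^n)$ of area $1$ and $2$, respectively. For two rectangles of equal area, $P\le P'$ means that $I_P\subset I_{P'}$ and $\omega_{P'}\subset\omega_P$. A tile is a \emph{root} if $I_P=[0,1)$, and it lies \emph{over} $x$ if $x\in I_P$. A bitile $B$ has lower and upper halves $B_d,B_u$, and left and right halves $B_+,B_-$. If $P$ is one of $B_d,B_u$, we denote the other by $P^*$ and write $B=B(P)$.

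We normalize wave packets in $L^\infty$ and put
\[
w_P=\ind_{I_P}w_{\min\omega_P},\qquad c_P=\frac1{|I_P|}\int fw_P.
\]
Then $S_{\omega_P}f=c_Pw_P$ on $I_P$, and $c_{B_\pm}=c_{B_d}\pm c_{B_u}$. If $\xi\in\omega_P$ is an integer, then $w_\xi w_P=\pm\ind_{I_P}$ and $w_\xi w_{P^*}=\pm h_{I_P}$, with the same sign.

Fix a partition $\J$ of $[0,1)$ into dyadic intervals of length at least $2^{-n}$. Let $\Q$ be the set of tiles with time interval in $\J$. Let $\P$ and $\B$ be the sets of tiles and bitiles whose time interval strictly contains a member of $\J$. The coefficients $(c_Q)_{Q\in\Q}$ determine $f$ and can be prescribed freely. We set
\[
\|f\|_{q,\J}^q=\sum_{Q\in\Q}|I_Q||c_Q|^q.
\]
For a real function $U$ on $\P\cup\Q$, its \emph{defect} at $B\in\B$ is
\[
\partial U(B)=\tfrac12U(B_+)+\tfrac12U(B_-)-U(B_d)-U(B_u).
\]
Each tile of $\P\cup\Q$ other than a root is the left or right half of exactly one $B\in\B$. Each tile of $\P$ is the lower or upper half of exactly one. Hence
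\begin{equation}\label{e.tel}
\sum_{B\in\B}|I_B|\,\partial U(B)=\sum_{Q\in\Q}|I_Q|U(Q)-\sum_{P\text{ root}}U(P).
\end{equation}

The \emph{chain} through $(x,\xi)$ consists of the tiles of $\P$ containing this point, listed from the root downwards. A \emph{segment} is a set of consecutive tiles of a chain. A \emph{path} over $x$ is an initial segment of a chain through some $(x,\xi)$.

A set of tiles is \emph{convex} if it contains every tile lying between two of its members. A \emph{tree} is a convex set $\T\subset\P$ with a largest element $T$, its top. We write $\xi_T=\min\omega_T$. The function
\[
M_\T=w_{\xi_T}\Big(c_Tw_T+\sum_{P\in\T}c_{P^*}w_{P^*}\Big)
\]
is the martingale $\E_k(w_{\xi_T}f)$, started on $I_T$ and stopped on leaving $\T$. Its mean on $I_T$ is $\pm c_T$. Its values have the form $\pm c_P\pm c_{P^*}$ with $P\in\T$. For every even function $\Phi$ on $X$, telescoping gives
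\begin{equation}\label{e.mart}
\int_{I_T}\big(\Phi(M_\T)-\Phi(c_T)\big)=\sum_{P\in\T}|I_P|\Big(\frac{\Phi(c_P+c_{P^*})+\Phi(c_P-c_{P^*})}2-\Phi(c_P)\Big).
\end{equation}

\section{Convexity and cotype of a Banach space}\label{s.cotype}
By Pisier's theorem \cite{Pis}, a UMD space can be renormed so that the second bound in \eqref{e.two} holds for some $t$ and $\kappa$. As in \cite{CJOW,DP}, the first bound then holds for every $q>t/\kappa$. Indeed, for $|y|\le|x|$ we have $(|x|^q+|y|^q)^{t/q}\le|x|^t+\frac tq|y|^t$.

Let $Z$ be an $X$-valued random variable. Apply the second bound to $x=(Z+\E Z)/2$ and $y=(Z-\E Z)/2$, and use Jensen's inequality. This gives
\begin{equation}\label{e.conv}
\E|Z-\E Z|^t\lesssim\E|Z|^t-|\E Z|^t.
\end{equation}
In particular, $X$ has martingale cotype $t$.

\subsection{Hausdorff--Young inequalities}
\begin{lemma}\label{l.HY}
If \eqref{e.clarkson} holds, then $\|\hat f\|_{\ell^q}\le\|f\|_{q'}$. If \eqref{e.two} holds, then $\|\hat f\|_{\ell^q}\lesssim\|f\|_p$ for $p>q'$, and $\|\hat f\|_{\ell^r}\lesssim\|f\|_{r'}$ for $r>q$.
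\end{lemma}

\begin{proof}
Let $f_\pm$ be the two halves of $f$, rescaled to $[0,1)$. The coefficients $\hat f(2\xi)$ and $\hat f(2\xi+1)$ are $\frac12(\hat f_+(\xi)\pm\hat f_-(\xi))$. So \eqref{e.clarkson} and Minkowski's inequality give $\|\hat f\|_{\ell^q}^{q'}\le\frac12\sum_\pm\|\hat f_\pm\|_{\ell^q}^{q'}$, and the first claim follows by induction on $n$. Under \eqref{e.two} the same argument gives $\|\hat f\|_{\ell^q}\le\|f\|_t\le\|f\|_\infty$.

The remaining claims follow from an $L^{q',1}\to\ell^q$ bound, the last one by real interpolation with the $L^1\to\ell^\infty$ bound. It thus suffices to show that $\|\hat f\|_{\ell^q}\lesssim|E|^{1/q'}$ when $|f|\le\ind_E$ and $0<|E|\le\frac12$.

Regard $f$ as a function on $\mathbb F_2^n$. Choose $k$ with $\frac14<2^k|E|\le\frac12$, and let $K$ be a uniformly random subspace of dimension $k$. Let $E_K$ be the set of $x$ with $(x+K)\cap E=\{x\}$. Each $x\in E$ belongs to $E_K$ with probability $\pi(x)\ge1-2^k|E|\ge\frac12$. Hence $f$ is the expectation of $f_K=f\ind_{E_K}/\pi$.

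For a character $\chi$ of $K$, the function $2^{-k}\sum_{y\in K}\chi(y)f_K(\cdot+y)$ is bounded by $2^{1-k}$. Its Walsh coefficients are $\hat f_K(\xi)$ when $w_\xi|_K=\chi$, and zero otherwise. Apply the $L^\infty\to\ell^q$ bound and sum over $\chi$. We get $\|\hat f_K\|_{\ell^q}^q\le2^k2^{(1-k)q}\lesssim|E|^{q-1}$. Now average over $K$.
\end{proof}

\subsection{Vector-valued L\'epingle inequality}
We say that $X$ satisfies $(L_r)$ if
\[
\big\|\,\|\E_kg\|_{\mathcal V^r}\big\|_r\lesssim\|g\|_r.
\]
If $X$ has martingale cotype $t$, then it satisfies $(L_r)$ for all $r>t$, and
\begin{equation}\label{e.martjump}
\lambda^t\int\mathcal N_\lambda(\E_kg)\lesssim\|g\|_t^t.
\end{equation}
These facts are due to Pisier and Xu \cite{PX}; see also \cite{MSZ}. We need one more case.

\begin{lemma}\label{l.lep}
For $2<q<\infty$, the space $L^q(\M)$ satisfies $(L_q)$.
\end{lemma}

\begin{proof}
Fix measurable integers $0\le k_0(x)\le k_1(x)\le\dots\le n$. The linear map $Tg=(\E_{k_j(x)}g(x)-\E_{k_{j-1}(x)}g(x))_j$ is bounded from $L^\infty\bar\otimes\M$ to $L^\infty\bar\otimes\ell^\infty\bar\otimes\M$. Given $a=(a_j)$, put $b_k(x)=a_j(x)$ if $k_{j-1}(x)<k\le k_j(x)$, and $b_k(x)=0$ if there is no such $j$. Then $T^*a=\sum_{k\ge1}(\E_k-\E_{k-1})b_k$. With all norms taken in these two algebras,
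\[
\|T^*a\|_2^2=\sum_{k\ge0}\big(\|\E_kb_k\|_2^2-\|\E_kb_{k+1}\|_2^2\big)\le2\|a\|_\infty\sum_k\|b_k-b_{k+1}\|_1\le4\|a\|_\infty\|a\|_1.
\]
By duality $T$ is of weak type $(2,2)$. The Marcinkiewicz theorem completes the proof.
\end{proof}

\section{Linearization of the variational Carleson operator}\label{s.lin}
For $x\in J\in\J$, define
\[
V_{q,\J}f(x)=\sup\Big(\sum_j|S_{\Lambda_j}f(x)|^q\Big)^{1/q}.
\]
The supremum is over families of disjoint intervals of integers $\Lambda_j\subset[0,2^n)$, each contained in some dyadic interval of length $1/|J|$. Thus $V_{q,\J}f=V_qf$ on $J$ if $|J|=2^{-n}$. Our variational bounds will all follow from the next statement.

\begin{proposition}\label{p.main}
Let $2<q<\infty$. Suppose that $X$ is a UMD space satisfying \eqref{e.two}, or that $X=L^q(\M)$. Then $\|V_{q,\J}f\|_q\lesssim\|f\|_{q,\J}$, uniformly in $\J$.
\end{proposition}

We first draw the consequences.

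\begin{lemma}\label{l.allp}
Let $X$ be as in Proposition \ref{p.main}, and suppose that $\|\hat f\|_{\ell^q}\lesssim\|f\|_{p_0}$ for some $1<p_0\le q$. Then $V_q$ is of weak type $(p_0,p_0)$. For $p_0<p,s<\infty$ we have
\begin{equation}\label{e.vv}
\Big\|\Big(\sum_i(V_qf_i)^s\Big)^{1/s}\Big\|_p\lesssim\Big\|\Big(\sum_i|f_i|^s\Big)^{1/s}\Big\|_p.
\end{equation}
\end{lemma}

\begin{proof}
To estimate $|\{V_qf>1\}|$ we may assume that $\|f\|_{p_0}\le1$. Let $\J$ consist of the maximal dyadic intervals on which $|f|^{p_0}$ has average greater than $1$, together with the remaining intervals of length $2^{-n}$. The intervals of the first kind have total length at most $\|f\|_{p_0}^{p_0}$. On such an interval $J$ the average is at most $2$, so the rescaled hypothesis gives $\sum_{I_Q=J}|c_Q|^q\lesssim1$. On the intervals of the second kind, $|f|\le1$ and $V_qf=V_{q,\J}f$. Hence $\|f\|_{q,\J}^q\lesssim\|f\|_{p_0}^{p_0}$. The weak type bound follows from Proposition \ref{p.main} and Chebyshev's inequality.

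Next suppose that $g$ vanishes on a dyadic interval $I$. For $x\in I$, the sequence $S_Ng(x)$ vanishes at the multiples of $1/|I|$. Between two consecutive multiples it depends on $x$ only through a common sign. So $V_qg(x)$ lies between $A$ and $2A$, where $A$ is the $\ell^q$ sum of the variations over these blocks. Therefore $\sup_IV_qg\le2\inf_IV_qg$.

Let $I$ be a maximal dyadic interval in $\{\mathsf M\ind_{\{V_qf>\lambda\}}>\frac12\}$. Let $\hat I$ be its parent, or $I$ itself if $I=[0,1)$. Suppose that $\mathsf M(|f|^{p_0})\le\epsilon\lambda^{p_0}$ at some point of $I$. Then $|\{V_q(f\ind_{\hat I})>\lambda\}|\lesssim\epsilon|I|$. If $\hat I\ne I$, then $V_qf\le\lambda$ on at least half of $\hat I$. For small $\epsilon$ it follows, in either case, that $V_q(f\ind_{\hat I^c})\le2\lambda$ somewhere on $\hat I$, and hence that it is at most $4\lambda$ on all of $\hat I$. Thus
\[
|\{x\in I:V_qf(x)>5\lambda\}|\lesssim\epsilon|I|.
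\]
This good-$\lambda$ inequality gives $\|V_qf\|_{L^p(w)}\lesssim\|\mathsf M(|f|^{p_0})^{1/p_0}\|_{L^p(w)}\lesssim\|f\|_{L^p(w;X)}$ for $p>p_0$ and $w\in A_{p/p_0}$. Rubio de Francia's extrapolation theorem \cite{RdF} now yields \eqref{e.vv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
The positive statements follow from Lemmas \ref{l.HY} and \ref{l.allp}. The Hausdorff--Young inequality is necessary for the weak type bound because $V_qf\ge\|\hat f\|_{\ell^q}$ everywhere.

For the necessity of $p>q'$, take the scalar function $f=\ind_{[0,2^{-n})}$. For $0\le k<n$ there are $2^{n-k}$ tiles with time interval $[0,2^{-k})$, and each has $|c_P|=2^{k-n}$. So $V_qf\ge2^{(k-n)/q'}$ on $[2^{-k-1},2^{-k})$. If $p\le q'$, this gives $\|V_qf\|_p^p\ge\frac n2\|f\|_p^p$.
\end{proof}

We now introduce the model operators. Let $b=(b_P)_{P\in\P}$ be any family in $X$, and put $\phi_P=w_{P^*}$. For $\bS\subset\P$ write $b_\bS=\sum_{P\in\bS}b_P\phi_P$, and define
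\[
C_rb(x)=\sup\Big(\sum_j|b_{\gamma_j}(x)|^r\Big)^{1/r},\qquad
D_rb(x)=\sup\Big(\sum_j\Big|\sum_{P\in\gamma_j'}\pm b_P\Big|^r\Big)^{1/r}.
\]
Both suprema run over families of paths $\gamma_j$ over $x$, no two of which share a tile. The second also runs over all signs, and over all subsets $\gamma_j'\subset\gamma_j$ such that the tiles $P^*$, $P\in\bigcup_j\gamma_j'$, are pairwise disjoint rectangles. Let $\P^u$ and $\P^d$ be the sets of upper and lower halves in $\P$.

\begin{lemma}\label{l.lin}
If $c_{P^*}=b_P+b'_P$ for all $P\in\P$, then
\[
V_{q,\J}f\le2\|\hat f\|_{\ell^q}+C_q(b\ind_{\P^u})+C_q(b\ind_{\P^d})+2D_qb'.
\]
\end{lemma}

\begin{proof}
Fix $x$ and intervals $\Lambda_1<\Lambda_2<\cdots$ as in the definition of $V_{q,\J}f(x)$. If $\Lambda_j$ is not a singleton, let $\omega^j$ be the smallest dyadic interval containing it. Let $\gamma_j^u$ consist of the tiles through $(x,\max\Lambda_j)$ whose frequency interval is strictly contained in the upper half of $\omega^j$. Define $\gamma_j^d$ in the same way, using $\min\Lambda_j$ and the lower half. These are paths in $\P$. For a singleton we take both to be empty.

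The interval $\Lambda_j$ is the disjoint union of its endpoints and of the intervals
\begin{equation}\label{e.whitney}
\omega_{P^*},\qquad P\in(\gamma_j^u\cap\P^u)\cup(\gamma_j^d\cap\P^d).
\end{equation}
For $i<j$, the upper half of $\omega^j$ lies to the right of $\max\Lambda_i$. Hence the paths $\gamma_j^u$ share no tiles, and by symmetry neither do the paths $\gamma_j^d$. Since $S_{\omega_{P^*}}f(x)=c_{P^*}\phi_P(x)$, the lemma follows.
\end{proof}

In the next two sections we use only one property of the functions $\phi_P$. For each integer $\xi$ there is a unimodular function $\chi_\xi$ such that $\chi_\xi\phi_P=\pm h_{I_P}$ whenever $\xi\in\omega_P$. The results therefore also hold for $\phi_P=h_{I_P}$, and we shall need that case once.

\section{The tree lemma}\label{s.tree}
Call $\R\subset\P$ an \emph{up-set} if $P'\ge P\in\R$ implies $P'\in\R$. In that case $\R(T)=\{P\in\R:P\le T\}$ is either empty or a tree with top $T$. Define
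\[
\size(\R)=\max_T|I_T|^{-1/q}\|b_{\R(T)}\|_q.
\]
By optional stopping, the size does not increase when we pass to a smaller up-set.

For each $x$ fix paths $\gamma_j(x)$ as in the definition of $C_r$, with $\gamma_j(x)$ on the chain through $(x,\xi_j(x))$. Fix also functions $a_j\ge0$. All these choices are measurable in $x$. Put
\[
\mu(P)=\frac1{|I_P|}\int_{I_P}\sum_{j:\,\xi_j(x)\in\omega_P}a_j(x)^{r'}dx,\qquad
\density(\bS)=\max_{P\in\bS}\max_{P'\ge P}\mu(P')^{1/r'}.
\]

\begin{lemma}[Tree lemma]\label{l.tree}
Let $X$ satisfy $(L_r)$. If $\R$ is an up-set and $\bS\subset\R(T)$ is convex, then
\[
\int\sum_ja_j|b_{\gamma_j\cap\bS}|\lesssim\size(\R)\density(\bS)|I_T|.
\]
\end{lemma}

\begin{proof}
Let $g=\chi_{\xi_T}b_{\R(T)}$. For a dyadic interval $I\subset I_T$, let $T'\le T$ be the tile with time interval $I$. On $I$, the function $g$ minus its mean equals $\chi_{\xi_T}b_{\R(T')}$. So the John--Nirenberg inequality gives $\|g\|_r\lesssim\size(\R)|I_T|^{1/r}$.

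The sets $\gamma_j(x)\cap\bS$ are disjoint segments of the chain through $(x,\xi_T)$. Hence $\sum_j|b_{\gamma_j\cap\bS}(x)|^r\le\|\E_kg(x)\|_{\mathcal V^r}^r$. By $(L_r)$ and H\"older's inequality, it remains to prove that
\[
\int\sum_{j:\,\gamma_j(x)\cap\bS\ne\emptyset}a_j(x)^{r'}dx\le2\density(\bS)^{r'}|I_T|.
\]

Assume $\bS\neq\emptyset$, and partition $I_T$ into the maximal dyadic intervals $I$ that contain no $I_P$ with $P\in\bS$. Let $P'\le T$ be the tile whose time interval is the parent of $I$. It lies above some tile of $\bS$, so $\mu(P')\le\density(\bS)^{r'}$. If $x\in I$ and $P\in\gamma_j(x)\cap\bS$, then $I_P\supset I_{P'}$, and so $\xi_j(x)\in\omega_P\subset\omega_{P'}$. The integral over $I$ is therefore at most $2|I|\mu(P')$. Summing over $I$ completes the proof.
\end{proof}

\section{The size and density lemmas}\label{s.size}
\begin{lemma}[Density lemma]\label{l.density}
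Let $X$ satisfy $(L_r)$, let $\R$ be an up-set, and let $\bL=\bigcup_i\R(T_i)$ with $\sum_i|I_{T_i}|=m$. Then $\|C_r(b\ind_\bL)\|_r\lesssim\size(\R)\,m^{1/r}$.
\end{lemma}

\begin{proof}
Choose paths attaining the supremum. By duality it suffices to bound $\int\sum_ja_j|b_{\gamma_j\cap\bL}|$ when $\int\sum_ja_j^{r'}=1$. For $k\ge0$, let $\bL_k$ be the set of $P\in\bL$ for which $k$ is the least nonnegative integer with $\density(\{P\})^{r'}\le2^k/m$. Each $\bL_k$ is convex.

For $k\ge1$, every tile of $\bL_k$ lies below a maximal tile $T$ with $\mu(T)>2^{k-1}/m$. These maximal tiles are pairwise disjoint. Thus $\sum_T|I_T|\mu(T)\le1$, and so $\sum_T|I_T|\le2^{1-k}m$. For $k=0$ the tiles $T_i$ serve the same purpose.

Enumerate these tops, and assign each $P\in\bL_k$ to the first one above it. The resulting sets are convex. By Lemma \ref{l.tree}, the integral is at most a constant times
\[
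\size(\R)\sum_{k\ge0}(2^k/m)^{1/r'}2^{-k}m\lesssim\size(\R)\,m^{1/r}.\qedhere
\]
\end{proof}

The next quantity plays the role of a strong outer $L^q$ norm in the sense of \cite{DT}. Put
\[
[b]_q^q=\sup\sum_i\|b_{\T_i}\|_q^q,
\]
where the supremum runs over families of trees no two of which share a tile. If $X$ is UMD, then $[b\ind_\bS]_q\lesssim[b]_q$ for every $\bS\subset\P$.

\begin{lemma}[Size lemma]\label{l.size}
If $X$ satisfies $(L_q)$ and $(L_{2q})$, then $\|C_qb\|_q\lesssim[b]_q$.
\end{lemma}

\begin{proof}
Start with $\R_1=\P$. As long as $\sigma_i=\size(\R_i)$ is positive, choose a top $T_i$ that attains it, and put $\T_i=\R_i(T_i)$ and $\R_{i+1}=\R_i\setminus\T_i$. Each $\R_i$ is an up-set, the numbers $\sigma_i$ are nonincreasing, and $b$ vanishes on the last up-set. Moreover,
\begin{equation}\label{e.pack}
\sum_i\sigma_i^q|I_{T_i}|\le[b]_q^q.
\end{equation}
For $\sigma\in2^{\mathbb Z}$, let $\bL_\sigma$ be the union of the trees $\T_i$ with $\sigma/2<\sigma_i\le\sigma$. Lemma \ref{l.density} and \eqref{e.pack} give
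\begin{equation}\label{e.layers}
\sum_\sigma\sigma^{-q}\|C_{2q}(b\ind_{\bL_\sigma})\|_{2q}^{2q}\lesssim[b]_q^q.
\end{equation}

Fix paths $\gamma_j$ over $x$ that share no tiles. A path visits the trees $\T_i$ in decreasing order of $i$. Write $\gamma_j$ as its intersection with the last tree it visits, preceded by a shorter path $\gamma_j^\circ$. The final pieces that lie in a given $\T_i$ are disjoint segments of one chain. So the final pieces contribute at most $\sum_i\|\E_k(\chi_{\xi_{T_i}}b_{\T_i})(x)\|_{\mathcal V^q}^q$ to the sum of $q$-th powers. By $(L_q)$, this has integral $\lesssim[b]_q^q$.

Suppose that $\gamma_j^\circ$ meets some tree, and let $\T_{i(j)}$ be the last one it meets. The path $\gamma_j$ leaves $\T_{i(j)}$, so it contains the smallest tile of $\T_{i(j)}$ over $x$. Hence the map $j\mapsto i(j)$ is injective. Put $Y_j=\sum_\sigma\sigma^{-q}|b_{\gamma_j^\circ\cap\bL_\sigma}(x)|^{2q}$. Then
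\[
|b_{\gamma_j^\circ}(x)|^q\le\Big(\sum_{\sigma<2\sigma_{i(j)}}\sigma^{1/2}Y_j^{1/(2q)}\Big)^q\lesssim\sigma_{i(j)}^q+Y_j.
\]
Sum over $j$, integrate, and apply \eqref{e.pack} and \eqref{e.layers}.
\end{proof}

\section{Proof of Proposition \ref{p.main}}\label{s.proof}
In both cases $X$ is UMD and satisfies $(L_q)$ and $(L_{2q})$. Also $\|\hat f\|_{\ell^q}\le\|f\|_{q,\J}$, by \eqref{e.tel} with $U(P)=|c_P|^q$, whose defects are nonnegative. By Lemmas \ref{l.lin} and \ref{l.size}, the estimate for a given $f$ follows once we find a splitting
\begin{equation}\label{e.split}
c_{P^*}=b_P+b'_P,\qquad[b]_q+\|D_qb'\|_q\lesssim\|f\|_{q,\J}.
\end{equation}

\subsection{A maximal inequality for disjoint tiles}
Define $W(P)=|c_P|^q$ for roots, and then recursively
\[
W(B_\pm)=\max\{|c_{B_\pm}|^q,\ W(B_d)+W(B_u)\}.
\]
Put $\mathcal W_q=\sum_{Q\in\Q}W(Q)\ind_{I_Q}$. For pairwise disjoint tiles $P_j\in\P$ over $x$, the recursion gives
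\begin{equation}\label{e.super}
\sum_j|c_{P_j}|^q\le\sum_jW(P_j)\le\mathcal W_q(x).
\end{equation}
Let $\beta=t/q$ and $U(P)=W(P)^{1-\beta}|c_P|^t$. This choice is modelled on Burkholder's proof of Doob's inequality \cite{Bur}.

\begin{lemma}\label{l.W}
If the first bound in \eqref{e.two} holds, then $\partial U\ge0$ and
\[
\sum_{B\in\B}|I_B|\,\partial U(B)\le\int\mathcal W_q\le(1-\beta)^{-1/\beta}\|f\|_{q,\J}^q.
\]
\end{lemma}

\begin{proof}
Let $W_0=W(B_d)+W(B_u)$. By H\"older's inequality and the hypothesis,
\[
U(B_d)+U(B_u)\le W_0^{1-\beta}\big(|c_{B_d}|^q+|c_{B_u}|^q\big)^\beta\le\tfrac12W_0^{1-\beta}\big(|c_{B_+}|^t+|c_{B_-}|^t\big).
\]
If $W(B_\pm)>W_0$, then $|c_{B_\pm}|^t=W(B_\pm)^\beta$. So in every case concavity gives
\[
\big(W(B_\pm)^{1-\beta}-W_0^{1-\beta}\big)|c_{B_\pm}|^t\ge(1-\beta)\big(W(B_\pm)-W_0\big).
\]
Thus $\partial U\ge(1-\beta)\partial W\ge0$. We have $0\le U\le W$, and $U=W$ at the roots. Now \eqref{e.tel} gives the first inequality of the lemma, and also
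\[
(1-\beta)\int\mathcal W_q\le\sum_{Q\in\Q}|I_Q|U(Q)\le\Big(\int\mathcal W_q\Big)^{1-\beta}\|f\|_{q,\J}^t.\qedhere
\]
\end{proof}

\subsection{The splitting under \eqref{e.two}}
Define $\eta\in(0,1)$ by $\eta^{1-\beta}=\kappa/2$. Call $P\in\P$ \emph{dominant} if $W(P^*)<\eta W(P)$. Put $b_P=c_{P^*}$ if $P$ is dominant and $b_P=0$ otherwise, and let $b'_P=c_{P^*}-b_P$.

Let $P_1>\dots>P_m$ be nondominant tiles of one chain. Then
\[
W(P_{i+1})\ge W(P_i)+W(P_i^*)\ge(1+\eta)W(P_i).
\]
Summing a geometric series, we get
\[
\sum_{i\le m}|c_{P_i^*}|\le W(P_m^*)^{1/q}+\sum_{i<m}W(P_{i+1})^{1/q}\lesssim W(P_m^*)^{1/q}.
\]
By \eqref{e.super} it follows that $(D_qb')^q\lesssim\mathcal W_q$. Lemma \ref{l.W} then gives the required bound for $b'$.

We turn to $b$. Write $\Gamma_P=\frac12\sum_\pm|c_P\pm c_{P^*}|^t-|c_P|^t$, so that $\Gamma_P\ge\kappa|c_{P^*}|^t$. For a dominant tile $P$ we have
\begin{equation}\label{e.gain}
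\partial U(B(P))\ge W(P)^{1-\beta}\Gamma_P-W(P^*)^{1-\beta}|c_{P^*}|^t\ge\tfrac12W(P)^{1-\beta}\Gamma_P.
\end{equation}

Fix a tree $\T$. For $i\in\mathbb Z$ let $z_i=(1+\eta)^{i/q}$, and let $\T^i$ be the set of dominant $P\in\T$ with $z_i^q\le W(P)<z_{i+1}^q$. Along a chain $W$ is nondecreasing, and after a nondominant tile it grows at least by the factor $1+\eta$. Hence $\T^i$ is convex. It is therefore a union of trees $\bS$ whose tops have disjoint time intervals.

For each such $\bS$, the function $w_{\xi_T}b_\bS$ equals, up to sign, $M_\bS$ minus its mean. So $\rho_i=|b_{\T^i}|$ satisfies $\rho_i\le3z_{i+1}$. By \eqref{e.conv}, \eqref{e.mart} and \eqref{e.gain},
\[
z_i^{q-t}\int\rho_i^t\lesssim z_i^{q-t}\sum_{P\in\T^i}|I_P|\Gamma_P\le2\sum_{P\in\T^i}|I_P|\,\partial U(B(P)).
\]
Put $A^q=\sum_iz_i^{q-t}\rho_i^t$. Then $\rho_i\lesssim\min\{z_i,A(A/z_i)^{(q-t)/t}\}$. Since $t<q$, this gives $\sum_i\rho_i\lesssim A$. Consequently,
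\[
\|b_\T\|_q^q\lesssim\int A^q\lesssim\sum_{P\in\T}|I_P|\,\partial U(B(P)).
\]
When we sum over trees that share no tiles, each bitile occurs at most twice. Lemma \ref{l.W} gives $[b]_q\lesssim\|f\|_{q,\J}$. This proves \eqref{e.split}, and with it the first case of the proposition.

\subsection{The splitting in $L^q(\M)$}
Once the intervals $\Lambda_j(x)$ are fixed, $(c_Q)_{Q\in\Q}\mapsto(S_{\Lambda_j(x)}f(x))_j$ is a linear map between noncommutative $L^q$ spaces. By real interpolation it suffices to prove its boundedness, for every $q>2$, on families of projections $c_Q$ of finite trace. Passing to a corner of $\M$, we may assume that $\tau$ is finite. All the $c_P$ are then self-adjoint contractions. Put
\[
F=\|f\|_{q,\J}^q=\sum_{Q\in\Q}|I_Q|\tau(c_Q)=\sum_{P\text{ root}}|c_P|_2^2.
\]
The last equality is \eqref{e.tel} for $|c_P|_2^2$.

Let $\psi_\lambda(y)=\operatorname{sgn}(y)(|y|-\lambda)_+$. For $\lambda\in\{\frac12,\frac14,\dots\}$ put $g_\lambda=\psi_\lambda-\psi_{2\lambda}$, so that
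\begin{equation}\label{e.g}
|g_\lambda|(y)\le\lambda\ind_{\{|y|>\lambda\}}\le2\lambda\,\frac{y^2}{\lambda^2+y^2}.
\end{equation}
The operators $R_P$ below act as smooth projections onto the directions in which the level $\lambda$ has not yet been reached.

\begin{lemma}\label{l.res}
Fix $\lambda$. There are operators $0\le R_P\le(1+c_P^2/\lambda^2)^{-1}$, $P\in\P\cup\Q$, with the following properties. For $P\in\P$ and $B=B(P)$, put $e_P=\frac12(R_{B_+}-R_{B_-})$. Then
\begin{gather}
e_P^2+\frac1{2\lambda}R_P\,|g_\lambda|(c_{P^*})\,R_P\le R_P-\frac{R_{B_+}+R_{B_-}}2,\label{e.res1}\\
\sum_{P\in\P}|I_P|\Big(|e_P|_2^2+\tau\big((1-R_P)(1-R_{P^*})\big)\Big)\lesssim\lambda^{-2}F.\label{e.res2}
\end{gather}
\end{lemma}

\begin{proof}
Let $A_P=1+c_P^2/\lambda^2$. For a bitile $B$ we have $A_{B_\pm}=A\pm H$, where
\[
A=A_{B_d}+A_{B_u}-1,\qquad H=\lambda^{-2}(c_{B_d}c_{B_u}+c_{B_u}c_{B_d}).
\]
Define $K_P=A_P$ at the roots, and then recursively
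\[
K=K_{B_d}+K_{B_u}-1,\qquad K_{B_\pm}=K\pm H+2HK^{-1}H.
\]
By induction $K_P\ge A_P$. Put $R_P=K_P^{-1}$.

Let $v=K^{-1/2}HK^{-1/2}$ and $\Delta=(1+2v^2)^2-v^2\ge1$. Since $K_{B_\pm}=K^{1/2}(1\pm v+2v^2)K^{1/2}$, we have
\[
e_P=-K^{-1/2}\frac v\Delta K^{-1/2},\qquad K^{-1}-\frac{R_{B_+}+R_{B_-}}2=K^{-1/2}\frac{v^2+4v^4}\Delta K^{-1/2}\ge e_P^2.
\]
The inequality uses $K^{-1}\le1$. With $y=c_{P^*}/\lambda$ we also have $K\ge K_P+y^2$. Therefore
\[
R_P-K^{-1}\ge R_P-(K_P+y^2)^{-1}=R_Py(1+yR_Py)^{-1}yR_P\ge R_P\frac{y^2}{1+y^2}R_P.
\]
Adding these two estimates and using \eqref{e.g}, we obtain \eqref{e.res1}.

For invertible $a$, let $\ell(a)=\frac12\tau\log(a^*a)$. This is the logarithm of the Fuglede--Kadison determinant \cite{FuK}, so $\ell(aa')=\ell(a)+\ell(a')$ and $\ell(e^a)=\operatorname{Re}\tau(a)$. Put $\Theta=(1-R_{B_d})(1-R_{B_u})$, a product of two positive operators of norm less than $1$. We have $K=K_{B_d}(1-\Theta)K_{B_u}$, and hence
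\[
\ell(K)-\ell(K_{B_d})-\ell(K_{B_u})=-\sum_{k\ge1}\frac{\tau(\Theta^k)}k\le-\tau(\Theta).
\]
In the same way $\ell(A)\le\ell(A_{B_d})+\ell(A_{B_u})$. Let $v_0=A^{-1/2}HA^{-1/2}$. The defects of the functions $P\mapsto\ell(A_P)$ and $P\mapsto\ell(K_P)$ at $B$ are therefore at most
\[
\tfrac12\ell(1-v_0^2)\le-\tfrac12|v_0|_2^2\qquad\text{and}\qquad\tfrac12\ell(\Delta)-\tau(\Theta)\le2|v|_2^2-\tau(\Theta),
\]
respectively. Both functions are nonnegative, and their sums over the roots are at most $\lambda^{-2}F$. Moreover $|e_P|_2\le|v|_2\le|v_0|_2$, because $K\ge A\ge1$. Two applications of \eqref{e.tel} give first $\sum_B|I_B||v_0|_2^2\le2\lambda^{-2}F$ and then $\sum_B|I_B|\tau(\Theta)\le5\lambda^{-2}F$. This proves \eqref{e.res2}.
\end{proof}

We write $R_P^\lambda$ and $e_P^\lambda$ to show the dependence on $\lambda$, and define
\[
b_P^\lambda=R_P^\lambda\,g_\lambda(c_{P^*})\,R_P^\lambda,\qquad b'_P=\sum_\lambda b_P^\lambda,\qquad b_P=c_{P^*}-b'_P.
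\]
For the family $e^\lambda$ we use the packets $\phi_P=h_{I_P}$. We record three consequences of Lemma \ref{l.res}.

First, $g=g_\lambda(c_{P^*})$ satisfies $g^2\le2\lambda^2(1-R_{P^*}^\lambda)$, and $|g-b_P^\lambda|_2\le2|(1-R_P^\lambda)g|_2$. So \eqref{e.res2} gives
\begin{equation}\label{e.c1}
\sum_{P\in\P}|I_P|\,|g_\lambda(c_{P^*})-b_P^\lambda|_2^2\lesssim F.
\end{equation}

Second, let $\gamma$ be a segment over $x$. If $P'$ is the tile that follows $P$ over $x$, then the right side of \eqref{e.res1} equals $R_P-R_{P'}+e_Ph_{I_P}(x)$. Summing over $\gamma$, we get
\begin{equation}\label{e.seg}
\sum_{P\in\gamma}\Big((e_P^\lambda)^2+\frac1{2\lambda}R_P^\lambda\,|g_\lambda|(c_{P^*})\,R_P^\lambda\Big)\le1+e_\gamma^\lambda(x).
\end{equation}
So any sum $z=\sum_{P\in\gamma'}\pm b_P^\lambda$ with $\gamma'\subset\gamma$ satisfies $\pm z-2\lambda\le2\lambda e_\gamma^\lambda(x)$. By monotonicity of trace functions,
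\begin{equation}\label{e.c2}
|\psi_{2\lambda}(z)|_q\lesssim\lambda|e_\gamma^\lambda(x)|_q.
\end{equation}

Third, let $\T$ be a tree and let $I\subset I_T$ be dyadic. Integrating \eqref{e.seg} over $I$ gives the operator inequality $\sum_{P\in\T,\,I_P\subset I}|I_P|(e_P^\lambda)^2\le|I|$. Thus the self-adjoint martingale $e_\T^\lambda$ has noncommutative BMO norm at most $\sqrt2$. By Musat's theorem \cite{Mus}, $[\mathrm{BMO},L^2]_{2/q}=L^q$ with constants depending only on $q$. Hence $\int|e_\T^\lambda|_q^q\lesssim\int|e_\T^\lambda|_2^2$. Orthogonality, \eqref{e.res2} and Lemma \ref{l.size} now give
\begin{equation}\label{e.c3}
\|C_qe^\lambda\|_q^q\lesssim[e^\lambda]_q^q\lesssim\lambda^{-2}F.
\end{equation}

\subsubsection*{The estimate for $b'$}
Fix $2<s<q$. For $z$ as above, \eqref{e.g} and \eqref{e.c2} give
\[
|z|_q^q\lesssim\lambda^{q-1}|z|_1+|\psi_{2\lambda}(z)|_q^q\lesssim\lambda^{q-s}\sum_{P\in\gamma'}|c_{P^*}|_s^s+\lambda^q|e_\gamma^\lambda(x)|_q^q.
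\]
Therefore $(D_qb^\lambda)^q\lesssim\lambda^{q-s}\mathcal W_s+\lambda^q(C_qe^\lambda)^q$, where $\mathcal W_s$ is formed in the space $L^s(\M)$. Lemma \ref{l.W} applies to that space with $(2,s)$ in place of $(t,q)$, and gives $\int\mathcal W_s\lesssim F$. With \eqref{e.c3} we obtain
\[
\|D_qb'\|_q\le\sum_\lambda\|D_qb^\lambda\|_q\lesssim\sum_\lambda\lambda^{1-s/q}F^{1/q}\lesssim F^{1/q}.
\]

\subsubsection*{The estimate for $b$}
Fix trees $\T_i$ that share no tiles. For a family $d=(d_P)$, put $Z(d)=(w_{\xi_{T_i}}d_{\T_i})_i$. This is an element of the algebra $\bigoplus_iL^\infty(I_{T_i})\bar\otimes\M$, in which the norms below are taken. We must show that $\|Z(b)\|_q^q\lesssim F$.

For $\nu\in\{1,\frac12,\frac14,\dots\}$ write $b=d^1+d^2-d^3$, where
\[
d^1_P=c_{P^*}-\psi_\nu(c_{P^*}),\qquad d^2_P=\sum_{\lambda\ge\nu}\big(g_\lambda(c_{P^*})-b_P^\lambda\big),\qquad d^3_P=\sum_{\lambda<\nu}b_P^\lambda.
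\]
By orthogonality and \eqref{e.c1}, $\|Z(d^2)\|_2\lesssim\log(1/\nu)F^{1/2}$. By \eqref{e.c2} and \eqref{e.c3}, $Z(b^\lambda)$ is the sum of an element of operator norm at most $2\lambda$ and an element of $L^q$ norm $\lesssim\lambda^{1-2/q}F^{1/q}$. The same then holds for $Z(d^3)$, with $\nu$ in place of $\lambda$.

To treat $d^1$, write $\psi=\psi_\nu$, $\Phi(v)=\frac12|\psi(v)|_2^2$ and $\Phi^*(g)=\frac12|g|_2^2+\nu|g|_1$. Since $|v-\psi(v)|_\infty\le\nu$, all self-adjoint $v$ and $g$ satisfy
\[
\tfrac12|g-\psi(v)|_2^2\le\Phi(v)+\Phi^*(g)-\tau(vg).
\]
The right side vanishes when $g=\psi(v)$. For a tree $\T$, apply this inequality to $v=M_\T$ and to
\[
g=G_\T=w_{\xi_T}\Big(\psi(c_T)w_T+\sum_{P\in\T}\psi(c_{P^*})w_{P^*}\Big).
\]
The integrals of $|G_\T|_2^2$ and $\tau(M_\T G_\T)$ can be computed term by term, by orthogonality. The integral of $|G_\T|_1$ can be bounded term by term. With \eqref{e.mart}, this yields
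\begin{align*}
\frac12\int|G_\T-\psi(M_\T)|_2^2&\le\int_{I_T}\big(\Phi(M_\T)-\Phi(c_T)\big)-\sum_{P\in\T}|I_P|\Phi(c_{P^*})\\
&=\sum_{P\in\T}|I_P|\,\partial\Phi(B(P)),
\end{align*}
where $\partial\Phi$ is the defect of $P\mapsto\Phi(c_P)$. Trees with one tile show that $\partial\Phi\ge0$. So by \eqref{e.tel}, the sum of the right sides over the trees $\T_i$ is at most $F$. On $I_T$, the difference $w_{\xi_T}d^1_\T-(\psi(M_\T)-G_\T)$ equals $M_\T-\psi(M_\T)\mp(c_T-\psi(c_T))$. Thus $Z(d^1)$ is the sum of an element of operator norm at most $2\nu$ and an element of $L^2$ norm $\lesssim F^{1/2}$. The latter vanishes if $\nu=1$.

Let $m(y)$ be the trace of the spectral projection of $|Z(b)|$ for $(y,\infty)$. The three estimates and Chebyshev's inequality give
\[
m(6\nu)\lesssim\nu^{-2}\log^2(2/\nu)\,F.
\]
Since $q>2$, it follows that $\int_0^8y^{q-1}m(y)\,dy\lesssim F$. For $\nu=1$ we have shown that $Z(b)$ is the sum of an element of operator norm at most $4$ and an element of $L^q$ norm $\lesssim F^{1/q}$. Hence also $\int_8^\infty y^{q-1}m(y)\,dy\lesssim F$. So $[b]_q^q\lesssim F$. This proves \eqref{e.split} and completes the proof of Proposition \ref{p.main}.\qed

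\section{Counterexamples and exact ranges}\label{s.sharp}
The next example starts from one interval whose dyadic pieces live at many different spatial scales, a mechanism related to that of \cite{CT}. The interval carries only a small part of the Walsh coefficients, and we amplify its effect by taking tensor powers.

\begin{proposition}\label{p.counter}
Let $q>2$ and $X=\ell^{q'}(\ell^q)$. For every $k\ge1$ there are a step function $f$ with $|f|=1$ and disjoint intervals $\Lambda_j$ such that
\[
\sum_j|S_{\Lambda_j}f(x)|^q\ge2^{-q}k^{q-2}\qquad\text{for all }x.
\]
\end{proposition}

\begin{proof}
Write the integers $0\le\xi<4^k$ as binary words $u_1v_1\cdots u_kv_k$, with the most significant digit first. Regard the $w_\xi$ as the characters of $G=\mathbb F_2^{2k}$, and let $y_i$ be the coordinate of $G$ dual to $v_i$. Let $\mathbf e_i$ be the unit vectors of $\ell_k^q$. Define $g\in L^{q'}(G;\ell_k^q)$ by
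\[
\hat g(\xi)=2^{i/q}\mathbf e_i\quad\text{if }u_i=0\text{ and }u_l=1\text{ for all }l\ne i,
\]
and by $\hat g(\xi)=0$ for all other words. The $i$-th coordinate of $g$ has modulus $2^{i/q}2^k$ on $\{y_1=\dots=y_k=0\}$ and vanishes elsewhere. Hence
\begin{equation}\label{e.extremal}
\|g\|_{q'}^q=2^k\sum_{i=1}^k2^i=\sum_\xi|\hat g(\xi)|^q.
\end{equation}

Let $\Lambda$ be the interval of words smaller than $1010\cdots10$. A frequency of the $i$-th coordinate of $g$ lies in $\Lambda$ exactly when $v_1=\dots=v_{i-1}=0$. There are $2^{k-i+1}$ such frequencies, so $\sum_{\xi\in\Lambda}|\hat g(\xi)|^q=k2^{k+1}$.

The $i$-th coordinate of $S_\Lambda g$ is supported on $E_i=\{y_i=\dots=y_k=0\}$ and has constant modulus there. Its $L^{q'}$ norm is $2^{(k+1)/q}$. The sets $E_i\setminus E_{i-1}$, with $E_0=\emptyset$, are disjoint and have measure at least $|E_i|/2$. Therefore $\|S_\Lambda g\|_{q'}^q\ge(k/2)^{q-1}2^{k+1}$.

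Normalize $g$ so that the quantity in \eqref{e.extremal} equals $1$, and put $\epsilon=\sum_{\xi\in\Lambda}|\hat g(\xi)|^q$. We have shown that
\[
\|S_\Lambda g\|_{q'}^q\ge2^{1-q}k^{q-2}\epsilon.
\]
Let $g^{\otimes m}\in L^{q'}(G^m;\ell_{k^m}^q)$ be the $m$-th tensor power of $g$. Its frequencies are strings of $m$ words. For $1\le l\le m$ and $\xi_1,\dots,\xi_{l-1}\notin\Lambda$, consider the strings that begin with $\xi_1,\dots,\xi_{l-1}$ and whose $l$-th word lies in $\Lambda$. These sets of strings are disjoint intervals $\Lambda_j$. The norms are multiplicative on tensor products, so
\[
\sum_j\|S_{\Lambda_j}g^{\otimes m}\|_{q'}^q=\sum_{l=1}^m(1-\epsilon)^{l-1}\|S_\Lambda g\|_{q'}^q\ge2^{-q}k^{q-2}
\]
for large $m$. Finally, $L^{q'}(G^m;\ell_{k^m}^q)$ embeds isometrically in $X$. The function $f(x)=g^{\otimes m}(x+\cdot)$ satisfies $|f(x)|=1$ and $|S_{\Lambda_j}f(x)|=\|S_{\Lambda_j}g^{\otimes m}\|_{q'}$ for all $x$.
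\end{proof}

\begin{proof}[Proof of Theorem \ref{t.exact}]
We begin with necessity. The example in the proof of Theorem \ref{t.main} shows that $p>r'$.

To see that $r>2$, let $N=2^m$, $I_i=[i/N,(i+1)/N)$ and $f=\sum_{i<N}\ind_{I_i}w_{iN}$. Then $|f|=1$, and the $i$-th summand has spectrum $[iN,(i+1)N)$. Fix $x$ and $0\le k<m$. For $N2^{-k-1}$ values of $i$, the smallest dyadic interval containing $x$ and $I_i$ has length $2^{-k}$. For these $i$, cut the spectrum into $N2^{-k}$ dyadic intervals $\omega$ of length $2^k$. Each has $|S_\omega f(x)|=2^k/N$. Summing over $k$, we get $V_2f(x)^2\ge m/2$.

If $X$ contains the spaces $\ell_N^s$ isometrically, test the bound $V_rf\ge\|\hat f\|_{\ell^r}$ on $\sum_{i<N}\mathbf e_iw_i$ and on $\sum_{i<N}\mathbf e_i\ind_{I_i}$. This gives $r\ge s$ and $r\ge s'$. In (ii) the same applies to $u$, and Proposition \ref{p.counter} excludes $(s,u)=(r',r)$.

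We turn to sufficiency. In (i), the space $X$ satisfies \eqref{e.clarkson} with $q=r$. If $r>s$, it satisfies \eqref{e.two} with $t=\max(2,s)$. Otherwise $X=L^r(\M)$. In both cases Lemmas \ref{l.HY} and \ref{l.allp} apply with $p_0=r'$.

In (ii), Minkowski's inequality transfers \eqref{e.clarkson} with $q=r$ from $\ell^u$ to $\ell^s(\ell^u)$. The latter space is uniformly convex of power type $\max(2,s,u)$ by \cite{Fig}. So Theorem \ref{t.main} applies if $r>\max(s,u)$. Suppose that $r=\max(s,u)$. Since $(s,u)\ne(r',r)$, we then have $r'<s\le r$. For $f=(f_i)$ with $\ell^u$-valued components, Minkowski's inequality gives $V_rf\le(\sum_i(V_rf_i)^s)^{1/s}$. Now apply \eqref{e.vv} in the space $\ell^u$, with $p_0=r'$.
\end{proof}

\section{Tile-type and the jump inequality}\label{s.jump}
We recall the definition from \cite[Section 4]{HLP}. Let $A_1,A_2,\dots$ be bitiles whose frequency intervals have nondecreasing centers. Consider a finite set of bitiles $B$, each lying below some $A_k$, and assign $B$ to the first such $A_k$. Suppose that $B_u\le(A_k)_u$ whenever $B$ is assigned to $A_k$. The resulting classes $\B_k$ form a \emph{good collection}. The space $X$ has tile-type $q$ if
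\begin{equation}\label{e.tiletype}
\sum_k\Big\|\sum_{B\in\B_k}c_{B_d}w_{B_d}\Big\|_q^q\lesssim\|f\|_q^q
\end{equation}
for all good collections. It is shown in \cite{HLP} that this is equivalent to the reflected condition, in which upper and lower halves are exchanged and the order is reversed. It is also shown there that tile-type $q$ implies UMD and martingale cotype $q$.

\begin{proof}[Proof of Theorem \ref{t.jump}]
Let $\|f\|_q=1$, and let $\J$ consist of the intervals of length $2^{-n}$. Pairwise disjoint bitiles, taken as singletons, form a good collection. In particular $\|\hat f\|_{\ell^q}\lesssim1$. Put $b_P=c_{P^*}$ if $P\in\P^u$ is not a root, and $b_P=0$ otherwise.

Choose disjoint intervals $\Lambda_j(x)$ and decompose them as in \eqref{e.whitney}. The endpoints and the roots contribute at most four Walsh coefficients from each $\Lambda_j$, and these are controlled by $\|\hat f\|_{\ell^q}$. By symmetry and a change of $\lambda$, it suffices to prove that the paths $\gamma_j=\gamma_j^u$ satisfy
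\[
\int\#\{j:|b_{\gamma_j}(x)|>6\lambda\}\,dx\lesssim\lambda^{-q}.
\]

For $\sigma\in\{\lambda,\lambda/2,\dots\}$, let $\mathcal A_\sigma$ be the set of maximal bitiles $A$ with $\max(|c_{A_d}|,|c_{A_u}|)>\sigma$. They are pairwise disjoint, so $\sum_{A\in\mathcal A_\sigma}|I_A|\lesssim\sigma^{-q}$. Let $\D_\sigma$ be the set of $P\in\P$ that lie below $A_+$ or $A_-$ for some $A\in\mathcal A_\sigma$. Then $\D_\sigma\subset\D_{\sigma/2}$. Every $P\in\P\setminus\D_\sigma$ other than a root satisfies $|c_P|\le2\sigma$.

Discard the index $j$ if $\gamma_j$ contains some $P\in\P^u$ with $P^*\in\D_\lambda$. In that case $\Lambda_j$ contains the integers of $\omega_A$ for some $A\in\mathcal A_\lambda$ with $x\in I_A$. So the number of discarded indices has integral $\lesssim\lambda^{-q}$. On the remaining paths, $b$ is supported in $\R_\lambda\cup\D_\lambda$, where
\[
\R_\sigma=\{P\in\P:P\notin\D_\sigma\text{ and }P^*\notin\D_\sigma\}.
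\]

\subsubsection*{The tiles in $\R_\lambda$}
Each $\R_\sigma$ is an up-set. A tree $\T\subset\R_\sigma$ that contains no root has $|M_\T|\le4\sigma$. So the UMD property gives $\size(\R_\sigma)\lesssim\sigma$. Also, $b$ vanishes on $\bigcap_\sigma\R_\sigma$.

The set $\R_\sigma\setminus\R_{\sigma/2}$ consists of $\bL_\sigma=\R_\sigma\cap\D_{\sigma/2}$ and of tiles with $P\notin\D_{\sigma/2}$ and $P^*\in\D_{\sigma/2}$. A chain contains at most one tile of the latter kind, since all later tiles lie below $P^*$. Such tiles contribute at most $\sum_\sigma2\sigma=4\lambda$ to $b_{\gamma_j}$. By Lemma \ref{l.density},
\[
\sum_\sigma\|C_{2q}(b\ind_{\bL_\sigma})\|_{2q}\lesssim\sum_\sigma\sigma^{1/2}\lesssim\lambda^{1/2}.
\]
Hence the number of $j$ with $|b_{\gamma_j\cap\R_\lambda}|>5\lambda$ has integral $\lesssim\lambda^{-q}$.

\subsubsection*{The tiles in $\D_\lambda$}
Consider the bitiles $B$ with $B_u\in\D_\lambda$ and $B_d\notin\D_\lambda$. Every $A\in\mathcal A_\lambda$ above such a $B$ has $\omega_A\subset\omega_{B_u}$. Listing $\mathcal A_\lambda$ by increasing frequency centers, we thus obtain a good collection $(\B_k)$.

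Let $B>B'$ be two such bitiles whose upper halves lie on a remaining path $\gamma_j$. Suppose that $A\in\mathcal A_\lambda$ lies above $B'$ but not above $B$. By maximality, $\omega_A$ and $\omega_B$ are disjoint. So $\omega_A\subset\omega_{P^*}$ for a tile $P\in\gamma_j$ with $\omega_B\subset\omega_P$, and then $P^*\in\D_\lambda$. Since $j$ was not discarded, $P$ is a lower half. Thus $\omega_A$ lies to the right of $\omega_B$. It follows that $B$ and $B'$ belong to the same class $\B_k$.

Consequently $b_{\gamma_j\cap\D_\lambda}(x)$ is, up to sign, an increment of the dyadic martingale of the single function $w_{\min\omega_{A_k}}\sum_{B\in\B_k}c_{B_d}w_{B_d}$. Different indices $j$ with the same $k$ give increments over disjoint ranges of scales. By \eqref{e.martjump} and \eqref{e.tiletype}, the number of remaining $j$ with $|b_{\gamma_j\cap\D_\lambda}|>\lambda$ has integral $\lesssim\lambda^{-q}$.
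\end{proof}

\begin{thebibliography}{99}
\bibitem{ALV} A. Amenta, E. Lorist and M. Veraar, \emph{Rescaled extrapolation for vector-valued functions}, arXiv:1703.06044.
\bibitem{AU} A. Amenta and G. Uraltsev, \emph{Variational Carleson operators in UMD spaces}, arXiv:2003.02742.
\bibitem{BCL} K. Ball, E. Carlen and E. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. 115 (1994).
\bibitem{Bil} P. Billard, \emph{Sur la convergence presque partout des s\'eries de Fourier--Walsh des fonctions de l'espace $L^2(0,1)$}, Studia Math. 28 (1967).
\bibitem{Bur} D. Burkholder, \emph{Explorations in martingale theory and its applications}, Lecture Notes in Math. 1464, Springer, 1991.
\bibitem{Car} L. Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. 116 (1966).
\bibitem{CJOW} J. Chang, Y. Jiao, A. Os\c{e}kowski and L. Wu, \emph{A variation norm Carleson theorem for Walsh--Fourier series in UMD spaces}, arXiv:2611.40923.
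\bibitem{CT} M. Cowling and T. Tao, \emph{Some light on Littlewood--Paley theory}, Math. Ann. 321 (2001).
\bibitem{DLV} C. Deng, E. Lorist and M. Veraar, \emph{Operator-valued Fourier multipliers of bounded $s$-variation}, arXiv:2601.04803.
\bibitem{DP} F. Di Plinio, \emph{Carleson's theorem in every UMD space}, arXiv:2612.09966.
\bibitem{DL} Y. Do and M. Lacey, \emph{Weighted bounds for variational Walsh--Fourier series}, arXiv:1112.1744.
\bibitem{DT} Y. Do and C. Thiele, \emph{$L^p$ theory for outer measures and two themes of Lennart Carleson united}, Bull. Amer. Math. Soc. 52 (2015).
\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986).
\bibitem{Fef} C. Fefferman, \emph{Pointwise convergence of Fourier series}, Ann. of Math. 98 (1973).
\bibitem{Fig} T. Figiel, \emph{On the moduli of convexity and smoothness}, Studia Math. 56 (1976).
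\bibitem{FuK} B. Fuglede and R. Kadison, \emph{Determinant theory in finite factors}, Ann. of Math. 55 (1952).
\bibitem{HL} T. Hyt\"onen and M. Lacey, \emph{Pointwise convergence of Walsh--Fourier series of vector-valued functions}, arXiv:1202.0209.
\bibitem{HLP} T. Hyt\"onen, M. Lacey and I. Parissis, \emph{A variation norm Carleson theorem for vector-valued Walsh--Fourier series}, arXiv:1209.3383.
\bibitem{Kov} V. Kova\v{c}, \emph{Uniform constants in Hausdorff--Young inequalities for the Cantor group model of the scattering transform}, arXiv:1012.3146.
\bibitem{LT} M. Lacey and C. Thiele, \emph{A proof of boundedness of the Carleson operator}, Math. Res. Lett. 7 (2000).
\bibitem{MSZ} M. Mirek, E. M. Stein and P. Zorin-Kranich, \emph{Jump inequalities via real interpolation}, arXiv:1808.04592.
\bibitem{Mus} M. Musat, \emph{Interpolation between non-commutative BMO and non-commutative $L_p$-spaces}, J. Funct. Anal. 202 (2003).
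\bibitem{MTT} C. Muscalu, T. Tao and C. Thiele, \emph{A Carleson type theorem for a Cantor group model of the scattering transform}, arXiv:math/0205139.
\bibitem{OSTTW} R. Oberlin, A. Seeger, T. Tao, C. Thiele and J. Wright, \emph{A variation norm Carleson theorem}, J. Eur. Math. Soc. 14 (2012).
\bibitem{Pis} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975).
\bibitem{PX} G. Pisier and Q. Xu, \emph{The strong $p$-variation of martingales and orthogonal series}, Probab. Theory Related Fields 77 (1988).
\bibitem{PX2} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003.
\bibitem{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. 106 (1984).
\end{thebibliography}

\end{document}
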